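\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A simpler proof of the classification of\\ ALF-$D_k$ gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

By a gravitational instanton we mean a connected, complete, non-compact hyperk\"ahler 4-manifold whose curvature is $O(r^{-2-\epsilon})$ for some $\epsilon>0$. G.~Chen and X.~Chen showed in \cite{CC1} that such a manifold approaches a standard model $(E,h)$ at the rate $r^{-\epsilon}$. From this they deduced the two main theorems of \cite{CC2}. We give simpler proofs of both, from the same starting point. The first theorem sharpens the rate.

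\begin{theorem}\label{main1}
(Main Theorem 1 of \cite{CC2}) For every gravitational instanton $(M,g)$, there is a diffeomorphism $\Phi$ from its model $E$ onto the complement of a bounded set such that, for all $m\ge0$, the norm $|\nabla^m(\Phi^*g-h)|$ is

(ALE) $O(r^{-4-m})$;

(ALF-$A_k$, ALF-$D_k$) $O(r^{-3-m})$;

(ALG) $O(r^{-\delta-m})$, with $\delta=\min_{j\in\ZZ,\,j<2\beta}(2\beta-j)/\beta$;

(ALH-splitting) zero;

(ALH-non-splitting) $O(e^{-\delta r})$, with $\delta=2\pi\min_{\lambda\in\Lambda^*\setminus\{0\}}|\lambda|$.
\end{theorem}

The ALE, ALF-$A_k$ and splitting cases are older results of Bando--Kasue--Nakajima \cite{BKN}, Minerbe \cite{Minerbe} and Cheeger--Gromoll \cite{CG}. Like \cite{CC2}, we quote them and prove the remaining three. The second theorem is the classification.

\begin{theorem}\label{main2}
(Main Theorem 2 of \cite{CC2}) Every ALF-$D_k$ gravitational instanton is a Cherkis-Hitchin-Ivanov-Kapustin-Lindstr\"om-Ro\v{c}ek (CHIKLR) metric.
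\end{theorem}

These metrics come from \cite{LR,IR,CK,CH}. As in \cite{CC2}, they are defined by their twistor spaces; see Definition \ref{CHIKLR}.

The only earlier proof of Theorem \ref{main2} known to us is that of \cite{CC2}. It improves the decay by an iterated gauge fixing in weighted Sobolev spaces. It then solves a nonlinear Newlander--Nirenberg system, compactifies $M$ to a surface fibred over $\PP^1$, lists the singular fibres, and finds the equation of $M$ separately for three types of central fibre. We replace these steps by three observations.

\begin{enumerate}
\item The rough asymptotics already make the hyperk\"ahler forms torus invariant to infinite order. In moment map coordinates, the ALF and ALG rates are read off from one multipole or Laurent expansion.
\item One linear $\bar\partial$-estimate attaches a divisor $D$ to the twistor space. The dependence on the twistor parameter is then automatically holomorphic.
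\item The functions with a simple pole on $D$ have three generators $1,x,y$, and the relation between them is the CHIKLR equation. No fibre at infinity is added, and no singular fibre is classified.
\end{enumerate}

Several ideas are borrowed. The plan of fibring the twistor space over $\OO(4)$, closing up the fibres and comparing the transition function with that of the model is due to Chen and Chen. The use of twistor spaces and periods for classification goes back to Kronheimer \cite{Kronheimer}, and the functions $P\pm\sqrt zQ$ below appear in \cite{CK,CH}. Averaging over collapsed fibres is used in \cite{CFG,Minerbe}. Closest to our first step is the work of Sun and Zhang \cite{SZ}, who assume less and perturb the averaged structure to an exact solution; we need no perturbation. The second step adapts H\"ormander's $L^2$ proof of the Newlander--Nirenberg theorem \cite[Section 5.7]{Hormander}. For ends with exponential decay, a compactification of this kind is given in \cite{HHN}. The third step is the classical anticanonical model of a conic bundle. We use no result of \cite{CC2}.

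Section 2 describes the models. Section 3 proves Theorem \ref{main1}. Section 4 constructs $D$, and Section 5 proves Theorem \ref{main2}.

\section{Definitions and Notations}

A tensor is $O'(r^\alpha)$ if its $m$-th covariant derivative is $O(r^{\alpha-m})$ for each $m\ge0$. This notion is unchanged if $h$ is replaced by a metric $h+O'(r^{-\epsilon})$. We write $\phi\equiv\phi'$ if $\phi-\phi'=O'(r^{-j})$ for every $j$. The K\"ahler forms are $\omega^1,\omega^2,\omega^3$, and $\omega^+=\omega^2+i\omega^3$. They determine the metric algebraically. The number $R$ is large and may be increased when needed.

\begin{definition}
(\cite{HKLR}) For $\zeta\in\PP^1$, let $M_\zeta$ be $M$ with the parallel complex structure in which
$$\omega=\omega^++2\zeta\omega^1-\zeta^2\overline{\omega^+}$$
is a holomorphic 2-form; near $\zeta=\infty$ one uses $\zeta^{-2}\omega$. The twistor space is $Z=M\times\PP^1$. Its complex structure $\underline I$ at $(p,\zeta)$ is the sum of those of $M_\zeta$ and $\PP^1$. Its real structure is the antiholomorphic map $\tau(p,\zeta)=(p,-1/\bar\zeta)$. We put $Z_0=M\times\CC\subset Z$.
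\end{definition}

\begin{definition}\label{CHIKLR}
Take $k\ge0$ polynomials
\begin{equation}\label{real}
P_\alpha(\zeta)=a_\alpha\zeta^2+2b_\alpha\zeta-\bar a_\alpha,\qquad a_\alpha\in\CC,\ b_\alpha\in\RR,
\end{equation}
and set $N=\prod_\alpha(z-P_\alpha^2)$ and $c=\prod_\alpha(-iP_\alpha)$. In coordinates $(\zeta,z,x,y)$ on $\CC^4$, consider the hypersurface
\begin{equation}\label{surface}
x^2-zy^2=2cy+\frac{c^2-N}{z}.
\end{equation}
On it, $P=zy+c$ and $Q=x$ satisfy $P^2-zQ^2=N$. Form a second hypersurface in the same way from $\tilde\zeta=1/\zeta$ and $\tilde P_\alpha=\zeta^{-2}P_\alpha$. Let $W$ be the union of the two, glued by
\begin{equation}\label{gluing}
\tilde z=\zeta^{-4}z,\qquad \tilde P+\zeta^{-2}s\tilde Q=\zeta^{-2k}e^{-2s/\zeta}(P+sQ)\quad\text{for } s=\pm\sqrt z.
\end{equation}
The fibres $W_\zeta$ carry the form
\begin{equation}\label{form}
\omega=4i\,\dd\log(P+sQ)\wedge\dd s=i\,\dd\Big(\frac1{\sqrt z}\log\frac{P+\sqrt zQ}{P-\sqrt zQ}\Big)\wedge\dd z.
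\end{equation}
The real structure sends $(\zeta,z,x,y)$ to the point $(\tilde\zeta,\tilde z,\tilde x,\tilde y)=(-\bar\zeta,\bar z,\bar x,\bar y)$.

A hyperk\"ahler metric is a \emph{CHIKLR metric} if, after rescaling, there is a holomorphic map $Z\to W$ over $\PP^1$ which respects $\omega$ and the real structures, and which restricts to the minimal resolution $M_\zeta\to W_\zeta$ for every $\zeta$.
\end{definition}

\begin{remark}
This is Example 2.7 of \cite{CC2}, with the real structure induced from Example 2.6 there. (The formula $\tilde Q=-\bar Q$ in Section 6 of the arXiv version has a sign slip: it is not compatible with (\ref{gluing}).) The metric is recovered from the twistor data by \cite{HKLR}, and is computed in \cite{CH}.
\end{remark}

Next we write down the three models that we need.

\begin{example}\label{ALF}
(ALF-$D_k$) Let $k\in\ZZ$ and $n=2k-4$. Let $\hat E$ be the quotient of $\{(u,v,q)\in\CC^2\times\mathbb{S}^1:|u|^2+|v|^2>2R\}$ by the action $(e^{-i\theta}u,e^{i\theta}v,e^{-in\theta}q)$. It is a circle bundle over the exterior of a ball in $\RR^3$, with
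$$x^1=\tfrac12(|v|^2-|u|^2),\qquad \xi=x^2+ix^3=uv,\qquad r=|\mathbf x|=\tfrac12(|u|^2+|v|^2).$$
Let $T$ generate the rotation of $q$, and put
$$V=\frac12+\frac n{2r},\qquad \Theta=\dd\arg q+\frac n{2r}\,\mathrm{Im}(\bar v\,\dd v-\bar u\,\dd u).$$
Then $\dd\Theta=*\dd V$, where $*$ is the Hodge star of $\RR^3$. The Gibbons--Hawking structure
$$h=V\dd\mathbf x^2+V^{-1}\Theta^2,\qquad \omega_h^i=\dd x^i\wedge\Theta+V{*\dd x^i}$$
is invariant under the involution $\sigma(u,v,q)=(v,-u,\bar q)$, which changes the signs of $\mathbf x$, $T$ and $\Theta$. Up to scale, the model is $E=\hat E/\sigma$.
\end{example}

\begin{example}\label{ALG}
(ALG) Let $0<\beta\le1$, and let $\Lambda\subset\CC$ be a lattice invariant under $e^{2\pi i\beta}$. Let $u$ range over the universal cover of $\{r=|u|>R\}$, and let $v\in\CC/\Lambda$. The model is the quotient by $\sigma(u,v)=(e^{2\pi i\beta}u,e^{-2\pi i\beta}v)$, with $\omega_h^1=\frac i2(\dd u\wedge\dd\bar u+\dd v\wedge\dd\bar v)$ and $\omega_h^+=\dd u\wedge\dd v$.
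\end{example}

\begin{example}\label{ALH}
(ALH-non-splitting) The model is the flat cylinder $(R,\infty)\times\RR^3/\Lambda$, with first coordinate $r$. The dual lattice of $\Lambda$ is $\Lambda^*$.
\end{example}

The following is the starting point of \cite{CC2}, and ours.

\begin{theorem}\label{input}
(\cite{CC1}) Suppose that a gravitational instanton is not ALE, ALF-$A_k$ or ALH-splitting. Then, up to scale, there is a diffeomorphism $\Phi$ from one of these three models onto the complement of a bounded set, with $\Phi^*g-h=O'(r^{-\epsilon})$ for some $\epsilon\in(0,1)$. In the ALH case, one can arrange that $\Phi^*g-h$ and all its derivatives are $O(e^{-\epsilon r})$.
\end{theorem}

As in \cite{CC2}, $\Phi$ respects the orientations, and we omit it from the notation. The forms $\omega^i$ are $g$-parallel, so their inner products with the $\omega_h^j$ have gradient $O'(r^{-1-\epsilon})$ and tend to constants. Their $h$-anti-self-dual parts are $O'(r^{-\epsilon})$. After a hyperk\"ahler rotation we therefore have $\omega^i=\omega^i_h+O'(r^{-\epsilon})$.

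We will need explicit functions on the twistor space of $\hat E$. Put
$$A=\tfrac12(v-\zeta\bar u),\qquad B=\tfrac12(u+\zeta\bar v),$$
$$\eta=AB=\tfrac14(\xi+2\zeta x^1-\zeta^2\bar\xi),\qquad f=qA^ne^{(x^1-\zeta\bar\xi)/2}.$$

\begin{lemma}\label{model}
Where $A\ne0$, the functions $\eta$ and $f$ are holomorphic on the twistor space of $\hat E$, and $\omega_h=4i\,\dd\log f\wedge\dd\eta$ on each fibre. For bounded $\zeta$, the fibrewise differential $\dd\log f$ is $O'(1)$ on $\{|B|\le|A|\}$. The map $\sigma$ exchanges $|A|$ and $|B|$, the map $\tau\sigma$ preserves $|B|/|A|$, and
\begin{gather}
\eta\circ\sigma=-\eta,\qquad f\cdot(f\circ\sigma)=\eta^n,\label{deck}\\
\overline{\eta\circ\tau\sigma}=\zeta^{-2}\eta,\qquad \overline{f\circ\tau\sigma}=\zeta^{-n}e^{-2\eta/\zeta}f.\label{reality}
\end{gather}
\end{lemma}

\begin{proof}
Expanding in powers of $\zeta$ gives $\omega_h=4i\,\big(i\Theta+V(\dd x^1-\zeta\dd\bar\xi)\big)\wedge\dd\eta$. We also have
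\begin{equation}\label{AB}
\bar vA+\bar uB=r,\quad \bar vA-\bar uB=x^1-\zeta\bar\xi,\quad |A|^2+|B|^2=\tfrac r2(1+|\zeta|^2).
\end{equation}
The first identity gives $r\,\dd A/A=\bar v\,\dd A-\bar u\,\dd B+\bar u\,\dd\eta/A$, and hence
$$\dd\log f=i\Theta+V(\dd x^1-\zeta\dd\bar\xi)+\frac{n\bar u}{rA}\,\dd\eta.$$
This proves the formula for $\omega_h$, so $\eta$ and $f$ are holomorphic on fibres. They are visibly holomorphic in $\zeta$. The bound follows because $\bar u/A$ is homogeneous of degree zero in $\mathbf x$. Finally, $\sigma$ sends $(A,B)$ to $(-B,A)$, and $\tau\sigma$ sends it to $(\bar A/\bar\zeta,\bar B/\bar\zeta)$. Substitution gives the remaining claims.
\end{proof}

\section{Asymptotic behavior of gravitational instantons}

On $\hat E$ and on the ALG model, let $\av\phi$ be the average of a tensor $\phi$ under the translations of the circle or torus fibres.

\begin{lemma}\label{average}
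If $\phi=O'(r^\alpha)$ for some $\alpha$, then $\phi\equiv\av\phi$.
\end{lemma}

\begin{proof}
We may average over one circle at a time, locally on the base. Its generator $T$ is a Killing field with $T=O'(1)$. Thus $\psi=\phi-\av\phi$ satisfies $L_T^j\psi=O(r^{\alpha-j})$. Any tensor $\psi$ with zero average obeys $\sup|\psi|\le C\sup|L_T\psi|$ on each orbit, and $L_T\psi$ again has zero average. Applying this $j$ times gives $\psi=O(r^{\alpha-j})$. The same argument applies to $\nabla^m\psi$.
\end{proof}

\begin{theorem}\label{rateALF}
In the ALF-$D_k$ case, $\Phi$ can be chosen so that $\omega^i-\omega_h^i=O'(r^{-3})$.
\end{theorem}

\begin{proof}
We work on $\hat E$; parity refers to $\sigma$. The 1-form $-T\rfloor\av{\omega^i}$ is closed and comes from the simply connected base. So it equals $\dd x_*^i$ for an odd function $x^i_*=x^i+O'(r^{1-\epsilon})$. Near infinity we use $\mathbf x_*$ as Euclidean coordinates on the base. Define the even function $V_*=\av g(T,T)^{-1}$ and the odd connection form $\Theta_*=V_*\av g(T,\cdot)$.

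In the frame $T,IT,JT,KT$, one sees that the forms $\alpha^i=-T\rfloor\omega^i$ satisfy
$$g(T,T)\,\omega^1=\alpha^1\wedge g(T,\cdot)+\alpha^2\wedge\alpha^3,$$
and cyclically. By Lemma \ref{average},
\begin{equation}\label{GH}
\omega^i\equiv\dd x_*^i\wedge\Theta_*+V_*\,{*\dd x_*^i}.
\end{equation}
Since $\dd\omega^i=0$, we get $\dd\Theta_*\equiv*\dd V_*$, and so $\dd{*\dd V_*}\equiv0$. The decaying function $V_*-\frac12$ is therefore, near infinity, the Newton potential of a Schwartz function. In its multipole expansion, the first coefficient is fixed by the degree of the circle bundle, and the dipole term vanishes by parity. Hence
$$V_*=V(\mathbf x_*)+O'(r^{-3}).$$

The odd closed form $\dd\Theta_*-*\dd V(\mathbf x_*)$ is $O'(r^{-4})$. Radial integration from infinity gives an odd primitive $\gamma=O'(r^{-3})$. The connection $\Theta_*-\gamma$ has the curvature of the model. So near infinity there is a bundle isomorphism $\Psi$ with $\Psi^*\mathbf x_*=\mathbf x$ and $\Psi^*(\Theta_*-\gamma)=\Theta$. The maps $\Psi^{-1}\sigma\Psi$ and $\sigma$ act in the same way on $\mathbf x$ and $\Theta$, so they differ by a constant rotation. As $\sigma$ reverses $T$, composing $\Psi$ with a rotation through half that angle makes it commute with $\sigma$. Then $\Psi$ descends to $E$, and (\ref{GH}) gives $\Psi^*\omega^i=\omega_h^i+O'(r^{-3})$.
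\end{proof}

The next two theorems complete the proof of Theorem \ref{main1}. They are not needed for Theorem \ref{main2}.

\begin{theorem}
In the ALG case, $\Phi$ can be chosen so that $\omega^i-\omega^i_h=O'(r^{-\delta})$, where $\delta=2-j/\beta$ and $j$ is the largest integer less than $2\beta$.
\end{theorem}

\begin{proof}
The forms $\av{\omega^i}$ are closed and invariant. So the functions $\av{\omega^i}(\partial_v,\partial_{\bar v})$ are constant, equal to their model values, and the 1-forms
$$\vartheta=2i\,\partial_{\bar v}\rfloor\av{\omega^1},\qquad \mu=-\partial_v\rfloor\av{\omega^+},\qquad \nu=-\partial_{\bar v}\rfloor\av{\omega^+}$$
are closed. The forms $\vartheta-\dd v$, $\mu-\dd u$ and $\nu$ come from the base and are $O'(r^{-\epsilon})$. Up to 2-forms from the base, $\av{\omega^1}$ is $\frac i2\vartheta\wedge\bar\vartheta$ and $\av{\omega^+}$ is $\mu\wedge\vartheta+\nu\wedge\bar\vartheta$. Let $\phi$ be the coefficient of $\mu$ when $\nu$ is written in the basis $\mu,\bar\mu$. By Lemma \ref{average}, the relations $\omega^+\wedge\omega^+=\omega^1\wedge\omega^+=0$ and $2\omega^1\wedge\omega^1=\omega^+\wedge\overline{\omega^+}$ give $\nu\equiv\phi\mu$ and
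\begin{equation}\label{semiflat}
\omega^+\equiv\mu\wedge(\vartheta+\phi\bar\vartheta),\qquad
\omega^1\equiv\tfrac i2\big(\vartheta\wedge\bar\vartheta+(1-|\phi|^2)\,\mu\wedge\bar\mu\big).
\end{equation}

If $\beta<1$, write $\mu=\dd u_*$ and $\vartheta=\dd v_*$. Since $e^{2\pi i\beta}\ne1$, the constants of integration can be chosen so that $\sigma$ acts on $(u_*,v_*)$ as it does on $(u,v)$. If $\beta=1$, first subtract multiples of $\dd\arg u$ to remove the periods around the base. Then $\mu-\dd u_*$ and $\vartheta-\dd v_*$ are $O'(r^{-1})=O'(r^{-\delta})$. In both cases $(u_*,v_*)$ is a new identification of the end with $E$. By (\ref{semiflat}), it remains to show that $\phi=O'(r^{-\delta})$.

We have $\phi\circ\sigma=e^{-4\pi i\beta}\phi$. So $G=u_*^2U^{-j-1}\phi$ is a single-valued function of $U=u_*^{1/\beta}$. It tends to zero because $j+1\ge2\beta$. From $\dd\nu=0$ we get $\dd\phi\wedge\mu\equiv0$. Thus $\partial G/\partial\bar U\equiv0$ if $\beta<1$, and $\partial G/\partial\bar U=O'(|U|^{-2-\epsilon})$ if $\beta=1$. Cauchy's formula on the exterior of a disc gives $G=O(|U|^{-1})$, and rescaled interior estimates control the derivatives. Hence $\phi=O'(r^{j/\beta-2})$.
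\end{proof}

\begin{theorem}
In the ALH-non-splitting case, $\Phi$ can be chosen so that $g-h$ and all its derivatives are $O(e^{-\delta r})$, where $\delta=2\pi\min_{\lambda\in\Lambda^*\setminus\{0\}}|\lambda|$.
\end{theorem}

\begin{proof}
All bounds in this proof include derivatives. By Fourier expansion on $\RR^3/\Lambda$, a decaying function whose flat Laplacian is $O(e^{-ar})$, with $0<a\ne\delta$, is $O(e^{-\min(a,\delta)r})$. Decrease $\epsilon$ so that $\delta/\epsilon\notin\ZZ$. Ricci-flatness gives $\Delta_g\mathrm{Rm}=\mathrm{Rm}*\mathrm{Rm}$. So if $\mathrm{Rm}=O(e^{-j\epsilon r})$ with $j\ge1$, the flat Laplacian of its components is $O(e^{-(j+1)\epsilon r})$. After finitely many steps, $\mathrm{Rm}=O(e^{-\delta r})$.

On exponentially decaying forms, the operator $H\alpha=-\int_r^\infty\partial_r\rfloor\alpha$ satisfies $\dd H+H\dd=1$. Let $x^a$ be flat coordinates. Transport the coframe $\dd x^a$ from infinity along the $r$-lines, using the connection of $g$. We get a $g$-orthonormal coframe $e^a=\dd x^a+O(e^{-\epsilon r})$, whose connection matrix $\Gamma$ has $\partial_r\rfloor\Gamma=0$. Therefore $\Gamma=H(\dd\Gamma+\Gamma\wedge\Gamma)=O(e^{-\delta r})$, and so $\dd e^a=O(e^{-\delta r})$. In the new coordinates $x_*^a=x^a+H(e^a-\dd x^a)$, we have $e^a=\dd x^a_*+H\dd e^a=\dd x_*^a+O(e^{-\delta r})$.
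\end{proof}

\section{Partial compactification of the twistor space}

From now on $M$ is ALF-$D_k$, scaled as in Example \ref{ALF}, and $\Phi$ is given by Theorem \ref{rateALF}. The following function was first constructed in \cite{CC1}. With the improved rate, the Bochner argument used in \cite{Minerbe} gives it at once.

\begin{lemma}\label{quartic}
There is a holomorphic function $z$ on $Z_0$, quartic in $\zeta$, such that the coefficients of $z-\eta^2$ and their gradients tend to zero at infinity. Moreover $\overline{z\circ\tau}=\zeta^{-4}z$.
\end{lemma}

\begin{proof}
Each coefficient of $\eta^2$ is an even harmonic quadratic polynomial in $\mathbf x$, hence an $h$-harmonic function on $E$. Cut it off to get a function $\phi$ on $M$, with $\Delta_g\phi=O'(r^{-3})$. Solve $\Delta_g\psi_j=\Delta_g\phi$ on $\{r\le j\}$ with zero boundary values, and let $m_j=\sup_{r\le R}|\psi_j|$. Since $\Delta_gr^{-1/2}\le-\frac14r^{-5/2}$ for $r\ge R$, the maximum principle gives $|\psi_j|\le C(1+m_j)r^{-1/2}$ there. The $m_j$ are bounded, for otherwise a subsequence of $\psi_j/m_j$ would converge to a nonzero decaying harmonic function. So a subsequence of $\psi_j$ converges to a decaying solution $\psi$. Interior estimates give $\dd\psi\to0$.

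Let $z$ be the quartic with the harmonic coefficients $\phi-\psi$. As $M$ is Ricci-flat, $\nabla^*\nabla\dd z=0$ for fixed $\zeta$. The complex structure of $M_\zeta$ is parallel, so $|\bar\partial z|^2$ is subharmonic. It tends to zero, and hence vanishes. Likewise $\overline{z\circ\tau}-\zeta^{-4}z$ vanishes, being harmonic and decaying by (\ref{reality}).
\end{proof}

Far out in any part of $Z_0$ where $\zeta$ and $z$ are bounded, $|AB|$ is bounded and $|A|^2+|B|^2$ is large. Each point there has exactly one lift to $\hat E$ with $|B|<|A|$. We evaluate $\eta$ and $f$ at this lift, and put
$$w=\log f\in\CC/2\pi i\ZZ,\qquad t=\mathrm{Re}\,w.$$
By (\ref{AB}), $x^1-\zeta\bar\xi=r-2\bar u\eta/A=r+O(1)$, so $t/r\to\frac12$. Fixing $\zeta$ and $\eta$ leaves a circle bundle over a half-line in $\RR^3$. Since $Tw=i$ and $\dd w\wedge\dd\eta\ne0$, the function $w$ maps it diffeomorphically onto a half-cylinder. Thus, over any bounded set of $(\zeta,\eta)$, the functions $(\zeta,\eta,1/f)$ are smooth coordinates near infinity, and $1/f$ ranges over a punctured disc. Filling in the punctures gives a topological manifold
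$$\bar Z_0=Z_0\cup D,\qquad D=\{(\zeta,\eta)\}=\CC^2.$$

To extend the complex structure, we use H\"ormander's theorem in the following form \cite[Theorem VIII.6.1]{Demailly}. Let $\Omega$ be a Stein manifold with a nowhere vanishing holomorphic volume form, and let $\dd\mu$ be the associated measure. Let $\psi$ be smooth, bounded and strictly plurisubharmonic. Then every smooth $\bar\partial$-closed $(0,1)$-form $\alpha$ with $\int_\Omega|\alpha|^2_{i\partial\bar\partial\psi}\,\dd\mu<\infty$ equals $\bar\partial\phi$ for a smooth $\phi\in L^2(\dd\mu)$.

\begin{theorem}\label{compactification}
The complex structure of $Z_0$ extends to $\bar Z_0$. Near each point of $D$ there are holomorphic coordinates $(\zeta,a,b)$ with $D=\{b=0\}$, such that $a-\eta\to0$ and $bf\to1$ at $D$, and
$$\omega=-4i\,G\,\dd\log b\wedge\dd a,\qquad G\text{ holomorphic},\quad G|_D=1.$$
The map $\pi=(\zeta,z)$ extends to a proper holomorphic map $\bar Z_0\to\CC^2$, and $z=\eta^2$ on $D$.
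\end{theorem}

\begin{proof}
Fix $(\zeta_0,\eta_0)\in D$ and let $\rho=|\zeta-\zeta_0|^2+|\eta-\eta_0|^2$. We work on $\{\rho<1,\ t>R\}$, with the Euclidean metric of the coordinates $(\zeta,\eta,w)$. In these coordinates the complex structure $\underline I_h$ of the model is the standard one. The constants $C$ below do not depend on $R$.

\emph{Step 1: the error.} The tensor $\underline I-\underline I_h$ is $O'(r^{-3})$ along $M$ and vanishes along the lines $\{p\}\times\CC$. The fibrewise forms $\dd\eta$ and $\dd w$ are $O'(1)$, and their product $\omega_h/4i$ has norm bounded below. So the coordinate fields $\partial_\eta$ and $\partial_w$ are $O'(1)$. The coordinate field $\partial_\zeta$ differs from the $\zeta$-derivative at fixed $p$ by a field tangent to $M$. This field is $O'(r)$, because the $\zeta$-derivatives of $\eta$ and $w$ at fixed $p$ are $O'(r)$. All these bounds persist under $\zeta$-differentiation at fixed $p$. Hence
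\begin{equation}\label{error}
|(\underline I-\underline I_h)Y|\le C\big(t^{-2}|\dd\zeta(Y)|+t^{-3}|Y|\big),
\end{equation}
and every coordinate derivative of $\underline I-\underline I_h$ obeys a bound of the same form.

\emph{Step 2: a Stein domain.} Introduce the quadratic form
$$\kappa=t^{-1}|\dd\zeta|^2+t^{-3}\big(|\dd\eta|^2+|\dd w|^2\big).$$
Since $2t^{-2}|\dd\zeta(Y)||Y|\le t^{-1}|\dd\zeta(Y)|^2+t^{-3}|Y|^2$, the right side of (\ref{error}), multiplied by $|Y|$, is at most $C\kappa(Y)$. Therefore, for a function with bounded first and second derivatives, the Levi forms for $\underline I$ and $\underline I_h$ differ by at most $C\kappa$. This applies to $t$ and to
$$\psi=\rho+R/t.$$
For $\underline I_h$, the Levi form of $t$ is zero, and that of $\psi$ is
$$|\dd\zeta|^2+|\dd\eta|^2+\tfrac12Rt^{-3}|\dd w|^2\ge\tfrac12R\kappa.$$
So for large $R$, the $\underline I$-Levi forms of $\psi$ and $\psi+t$ are at least $\kappa$. The domain $\Omega=\{\psi<1\}$ has the strictly plurisubharmonic exhaustion $\psi+t-\log(1-\psi)$. Hence it is Stein.

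\emph{Step 3: the coordinates.} Let $\alpha$ be $\bar\partial\eta$ or $\bar\partial w$, taken with respect to $\underline I$. By (\ref{error}), $|\alpha(Y)|^2\le Ct^{-3}\kappa(Y)$, so $|\alpha|^2_{i\partial\bar\partial\psi}\le Ct^{-3}$. The measure of the holomorphic volume form $\omega\wedge\dd\zeta$ is comparable to the Euclidean one, for which $t^{-3}$ is integrable. Thus there are $\phi_1,\phi_2\in L^2(\Omega)$ such that
$$a=\eta-\phi_1,\qquad b=e^{-(w-\phi_2)}$$
are holomorphic. The forms $\bar\partial\phi_j$ and their derivatives are $O(t^{-2})$, and the $L^2$ norm of $\phi_j$ on $\{t>R'\}$ tends to zero as $R'\to\infty$. Interior estimates on balls of fixed radius show that $\phi_j$ and $\dd\phi_j$ tend to zero as $t\to\infty$, uniformly for $\rho\le\frac12$.

For large $R'$, the map $(\zeta,\eta-\phi_1,w-\phi_2)$ is $C^1$-close to the identity on the convex universal cover of $\{\rho<\frac12,\ t>R'\}$. So it is injective there. It commutes with $w\mapsto w+2\pi i$, so $(\zeta,a,b)$ is injective too. Extended by $(\zeta,\eta,0)$ on $D$, this map remains continuous and injective. By invariance of domain, it is a chart. The transitions between such charts are continuous, and holomorphic off $D$. They are holomorphic by Riemann's extension theorem.

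The same theorem applies to $G$, which tends to 1 by Lemma \ref{model}, and to $z$, which tends to $\eta^2$. Finally, a sequence with $\zeta,z$ bounded and $r\to\infty$ has a subsequence converging to a point of $D$. As $\pi|_D$ is proper, so is $\pi$.
\end{proof}

\section{Classification of ALF-$D_k$ gravitational instantons}

For $\zeta\in\CC$, let $\bar M_\zeta$ be the fibre of $\bar Z_0$ over $\zeta$. We call a fibre of $z:\bar M_\zeta\to\CC$ \emph{regular} if it lies over a nonzero regular value. By properness, this excludes only a discrete set of values.

\begin{lemma}\label{vanishing}
Every regular fibre is a copy of $\PP^1$. Every holomorphic function on $\bar Z_0$ is an entire function of $(\zeta,z)$, and $H^1(\bar Z_0,\OO)=0$.
\end{lemma}

\begin{proof}
The form $\omega$ shows that $K=-D$ on the connected surface $\bar M_\zeta$. Since $z|_D=\eta^2$, each fibre $C$ has $(DC)=2$. Suppose that a regular fibre has $d$ components. By Stein factorization they are homologous, so by adjunction each has Euler number $2/d$. Hence $d=1$, the genus is zero, and all fibres are connected.

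Now let $C$ be any fibre, counted with multiplicities, and suppose that $C=C_1+C_2$ with $C_1,C_2>0$. Zariski's lemma \cite[III.8.2]{BHPV} says that $(C_1C_2)=-(C_1^2)$ is positive unless $C_1=\lambda C$ with $0<\lambda<1$. That case cannot occur, because $(C_1^2)+(KC_1)=-2\lambda$ must be an even integer. So $C$ is 1-connected, which implies $h^0(\OO_C)=1$ \cite[II.12]{BHPV}. Since $\chi(\OO_C)=-\frac12(KC)=1$, we get $h^1(\OO_C)=0$.

The proper map $\pi$ is flat, being a map of manifolds with fibres of pure dimension one. As $h^0$ and $h^1$ are constant, Grauert's base change theorem \cite[I.8]{BHPV} gives $\pi_*\OO=\OO$ and $R^1\pi_*\OO=0$. Therefore $H^1(\bar Z_0,\OO)=H^1(\CC^2,\OO)=0$.
\end{proof}

\begin{theorem}\label{equation}
There are holomorphic functions $x,y$ on $Z_0$, and entire functions $c(\zeta)$ and $N(\zeta,z)$ with $N(\zeta,0)=c^2$, for which (\ref{surface}) and (\ref{form}) hold. For each $\zeta\in\CC$, the map $(z,x,y)$ is the minimal resolution of the surface $W_\zeta$ defined by (\ref{surface}).
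\end{theorem}

\begin{proof}
A function $\phi$ with at most a simple pole on $D$ has a leading coefficient $\ell(\phi)=\lim\phi/f=(b\phi)|_D$. This gives an exact sequence
$$0\longrightarrow\OO\longrightarrow\OO(D)\stackrel{\ell}{\longrightarrow}\OO_D\longrightarrow0.$$
By Lemma \ref{vanishing}, there are global sections $x,y$ of $\OO(D)$ with $\ell(x)=\eta/2$ and $\ell(y)=1/2$. Any entire function of $(\zeta,\eta)$ can be written as $e_0(\zeta,\eta^2)+\eta\,e_1(\zeta,\eta^2)$. So $1,x,y$ generate the global sections of $\OO(D)$ over the entire functions of $(\zeta,z)$. The double poles of $x^2$ and $zy^2$ cancel, and hence
$$x^2-zy^2=\gamma_1x+(2c+z\gamma_2)y+\gamma_3$$
for entire functions $c(\zeta)$ and $\gamma_j(\zeta,z)$. Replace $x$ by $x-\gamma_1/2$ and $y$ by $y+\gamma_2/2$. The relation becomes $x^2-zy^2=2cy+\gamma(\zeta,z)$. This is (\ref{surface}) with $N=c^2-z\gamma$.

Let $C$ be a regular fibre, over $z=s^2$. It meets $D$ transversally at the two points $\eta=\pm s$. The function
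$$F_s=P+sQ=zy+c+sx$$
on $C$ has leading coefficient $s(s+\eta)/2$. So it has exactly one pole, which is simple and lies at $\eta=s$. The product $F_sF_{-s}=N$ is constant on $C$, and it is nonzero because neither factor is identically zero. Consequently
\begin{equation}\label{F}
F_s:C\setminus D\to\CC^*\text{ is an isomorphism, and } F_s/f\to s^2\text{ at the end }\eta=s.
\end{equation}
Letting $s$ vary, the forms $4i\,\dd\log F_s\wedge\dd s$ and $\omega$ have simple poles on $D$ and no zeros. Their ratio is thus constant on each $C$. It equals 1 at $\eta=s$ by Theorem \ref{compactification}. This proves (\ref{form}).

The slice $z=s^2$ of $W_\zeta$ is the hyperbola $F_sF_{-s}=N$. So by (\ref{F}), the map $M_\zeta\to W_\zeta$ is an isomorphism away from a discrete set of values of $z$. It is proper, because $\pi$ is proper and $y\to\infty$ along $D$. At a singular point of $W_\zeta$ we have $P=Q=0$ and $y^2=-\partial\gamma/\partial z$; in particular $N=0$. These points are isolated, so the hypersurface $W_\zeta$ is normal, and $M_\zeta$ is a resolution of it. The resolution is minimal, since a surface with trivial canonical bundle has no $(-1)$-curves.
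\end{proof}

It remains to identify $N$ and the transition function.

\begin{lemma}\label{monic}
We have $k\ge0$, and $N$ is a monic polynomial of degree $k$ in $z$.
\end{lemma}

\begin{proof}
Fix $\zeta$. As $N$ is entire, it suffices to show that $N/z^k\to1$ when $z\to\infty$. On the part of $\hat E$ where $|\eta|$ is large, take the branch of $\sqrt z$ near $\eta$. By Lemma \ref{quartic}, $\sqrt z-\eta$ is $C^1$-small. So for large $|s|$, the fibre $z=s^2$ is regular, and its part in $M$ lifts to the cylinder $S=\{\sqrt z=s\}\subset\hat E$. This cylinder is a graph of small slope over $\{\eta=s\}$, which lies above a line in $\RR^3$ at distance comparable to $|s|$ from the origin. Hence $\int_Sr^{-3}=O(|s|^{-2})$.

In this proof, $f$ denotes the function of Lemma \ref{model} on all of $S$. The function $H=F_s/(s^2f)$ has no zeros, and by (\ref{F}) it tends to 1 at the end where $|B|<|A|$. At the other end, (\ref{F}) and (\ref{deck}) give $F_{-s}\sim s^2f\circ\sigma\sim s^{n+2}/f$. So there $H$ tends to $N/s^{n+4}=N/z^k$. Take the branch of $\log H$ that tends to zero at the first end. By Stokes' theorem,
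$$\pm2\pi i\log\frac N{z^k}=\int_S\dd\log H\wedge\dd\log F_s=-\int_S\bar\partial\log f\wedge\dd\log F_s.$$
The form $\dd\log F_s$ is uniformly bounded on $S$ by (\ref{form}), since $|\dd\sqrt z|$ is bounded below. By Lemma \ref{model} and (\ref{deck}), the form $\dd\log f$ is bounded on $\{|\eta|\ge1\}$. It has type $(1,0)$ for the model, so $\bar\partial\log f=O(r^{-3})$. The integral is therefore $O(|s|^{-2})$.
\end{proof}

\begin{remark}
The inequality $k\ge0$ was first proved by Biquard and Minerbe \cite{BM}.
\end{remark}

\begin{lemma}\label{roots}
There are polynomials $P_1,\dots,P_k$ of the form (\ref{real}) such that $N=\prod_\alpha(z-P_\alpha^2)$.
\end{lemma}

\begin{proof}
For $\Sigma\in H_2(M,\ZZ)$, put $P_\Sigma(\zeta)=\frac1{16\pi}\int_\Sigma\omega$. This is a countable family of polynomials of the form (\ref{real}). If $\Sigma$ is a compact curve in $M_\zeta$, then $P_\Sigma(\zeta)=0$. But $P_\Sigma$ is not the zero polynomial, because $\Sigma$ has positive area. So for all but countably many $\zeta$, there is no compact curve in $M_\zeta$, and $W_\zeta\cong M_\zeta$ is smooth.

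Fix such a $\zeta$. We claim that each root of $N$ equals $P_\Sigma(\zeta)^2$ for some $\Sigma$. For the root $0$, take $\Sigma=0$. For a root $s_0^2\ne0$, consider the surface
$$\{(s,F_+,F_-):s\ne0,\ F_+F_-=N(\zeta,s^2)\}.$$
Through $F_\pm=P\pm sQ$, it is an unbranched double cover of $W_\zeta\setminus\{z=0\}$. It is therefore smooth, and the root is simple. Join $-s_0$ to $s_0$ by an arc in $\CC^*$ that avoids the other zeros of $N(\zeta,s^2)$, and on which $N$ is real and positive near the endpoints. The circles $|F_+|=|F_-|$ over this arc shrink to points at both ends and sweep out a smooth sphere. By (\ref{form}), the integral of $\omega$ over it is $\pm4i\cdot2\pi i\cdot2s_0=\mp16\pi s_0$. Its image in $M$ is the required class.

There are only countably many $k$-tuples of classes. So for one of them, the identity $N=\prod_\alpha(z-P_{\Sigma_\alpha}^2)$ holds for uncountably many $\zeta$. Both sides are entire, so it holds for all $\zeta$.
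\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $c^2=N(\zeta,0)$, we have $c=\pm\prod_\alpha(-iP_\alpha)$. If necessary, replace $(x,y,c)$ by $(-x,-y,-c)$ to get the plus sign. This changes the sign of every $F_s$, which affects neither (\ref{form}) nor the ratio computed below. Theorem \ref{equation} now gives the required map over $\zeta\ne\infty$.

Over $\zeta\ne0$, define holomorphic functions
$$\tilde z=\overline{z\circ\tau}=\zeta^{-4}z,\qquad\tilde x=\overline{x\circ\tau},\qquad\tilde y=\overline{y\circ\tau}.$$
By (\ref{real}), $\overline{P_\alpha\circ\tau}=-\tilde P_\alpha$. So these functions satisfy the equation of the second hypersurface in Definition \ref{CHIKLR}, and they give its minimal resolution on each fibre. The real structures correspond by construction.

Only (\ref{gluing}) is left. Let $\zeta\ne0,\infty$ and $s'=\overline{\zeta^{-2}s}$. By continuity, we may assume that the fibres $C$ over $(\zeta,s^2)$ and $C'$ over $(-1/\bar\zeta,s'^2)$ are both regular. The map $\tau$ takes $C\setminus D$ to $C'\setminus D$. By (\ref{reality}), it takes the end $\eta=s$ to the end $\eta=s'$. So by (\ref{F}),
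$$\tilde P+\zeta^{-2}s\tilde Q=\overline{F_{s'}\circ\tau}\qquad\text{and}\qquad P+sQ=F_s$$
are two isomorphisms $C\setminus D\to\CC^*$ with a pole at the same end. Their ratio is constant. At that end, (\ref{F}) and (\ref{reality}) show that it equals
$$\lim\frac{\overline{s'^2\,f\circ\tau\sigma}}{s^2f}=\zeta^{-4-n}e^{-2s/\zeta}=\zeta^{-2k}e^{-2s/\zeta}.$$
This is (\ref{gluing}). The two maps therefore glue to a map $Z\to W$ with all the properties in Definition \ref{CHIKLR}.
\end{proof}

\end{document}
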